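\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Ordered Search Has Approximate Degree $\Theta(\log N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searching a sorted list of length $N$ requires order $\log N$ queries, even
on a quantum computer. Whether a bounded polynomial also needs degree of
order $\log N$ for this task has been open, the best lower bound being
$\Omega(\log N/(\log\log N)^2)$. We prove that the degree must be at least
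$0.155\log_2 N$, and that it remains $\Omega(\log N)$ when the advantage over
guessing is only $N^{-c}$, for any fixed $c<1$. Both statements follow from a
sharp estimate for polynomials bounded by one on the Boolean cube: for
$2\le d\le\log_2 N$, the largest total variation of such a polynomial of
degree $d$ along the sorted lists is $(\Theta(\log N)/d)^{d-1}$. We deduce
tight lower bounds for quantum communication and for the approximate degree of
any Boolean function in terms of its number of alternations.
\end{abstract}

\section{Introduction}

The polynomial method is one of the main sources of lower bounds in quantum
computation (see, e.g.,~\cite{BT22} and the references therein). An algorithm
that makes $T$ queries accepts with a probability that is a polynomial of
degree at most $2T$ in the input bits~\cite{BBCMW01}. It therefore suffices to
bound from below the \emph{approximate degree} of a problem, the least degree
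of a bounded polynomial that approximates it.

A bound on the approximate degree says more than a bound on the number of
queries. There are problems for which polynomials outperform every quantum
algorithm~\cite{Amb06}, and degree bounds transfer to quantum communication by
a general lifting theorem~\cite{She11}. Thus the approximate degree of a
problem remains of interest after its query complexity has been determined.

Ordered search, in which one must locate the jump in a sorted list of $N$
bits, is a basic example. Its quantum query complexity is well understood.
Ambainis~\cite{Amb99} showed that $\Omega(\log N)$ queries are needed,
H{\o}yer \emph{et al.}~\cite{HNS02} raised the bound to $(\ln N-1)/\pi$ for
exact algorithms, and Carolan and Childs~\cite{CC26} recently gave an exact
algorithm with $(1/\pi+o(1))\ln N$ queries. These lower bounds follow the
state of the algorithm from one query to the next, and they do not apply to
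polynomials.

For polynomials less was known. A reduction from parity due to Buhrman and de
Wolf~\cite{BdW99} gives degree $\Omega(\sqrt{\log N})$. Childs and
Lee~\cite{CL08} asked what the polynomial method can prove for ordered search.
The best answer to date is that of Bun and Voronova~\cite{BV23}, who
obtained $\Omega(\log N/(\log\log N)^2)$. They simulate each entry of the list
by a randomized protocol for comparing two integers. Such a protocol needs
order $\log\log N$ bits, and the simulation pays this cost for every unit of
degree.

We close the gap by showing that the approximate degree of ordered search is
$\Theta(\log N)$. We regard the sorted lists as a path through the Boolean
cube and ask how much a bounded polynomial can vary along it. For degree two
the answer is of order $\log N$, which is a form of the theorem of Kwapie\'n
and Pe{\l}czy\'nski~\cite{KP70} on triangular truncation. We show that for
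every degree $2\le d\le\log N$ it is $(\Theta(\log N)/d)^{d-1}$. Solving
ordered search requires variation of order $N$, and the lower bound follows.

As in~\cite{BdW99,BV23}, we compare two integers through the first bit at
which they differ, but we do not simulate the comparisons. We evaluate the
polynomial at a random list of complex numbers, built from a random binary
search that reads only a few bit positions. For many positions of the jump at
once, the entries of this list that do not fit the sorted list carry phases
that average to exactly zero. The whole cost of the argument is then a constant
per unit of degree together with a count of monomials in $\log N$ variables.

The next section defines the problem and the variation.
Section~\ref{sec:upper} bounds the variation from above, and
Section~\ref{sec:lower} constructs polynomials that show the bound is sharp.
Section~\ref{sec:consequences} derives the lower bounds on degree, queries and
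communication. Apart from Hilbert's inequality in Section~\ref{sec:lower} and a
standard property of quantum protocols in the last corollary, the proofs are
self-contained.

\section{The Sorted Path}
\label{sec:path}

Let $N=2^n$ with $n\ge1$. Logarithms are binary unless written $\ln$. A
\emph{list} is a vector $f=(f_y)$ indexed by $y\in\{0,\ldots,N-1\}$. We
identify an index $y$ with its binary expansion $y_1\cdots y_n$, most
significant bit first, and write $y_{<\ell}=y_1\cdots y_{\ell-1}$.

Polynomials in $f$ are taken to be multilinear. This loses nothing, since
replacing $f_y^2$ by $1$ preserves the values on $\{-1,1\}^N$ and does not
raise the degree. A polynomial $q$ is \emph{bounded} if $|q|\le1$ on
$\{-1,1\}^N$. By multilinearity, $|q|\le1$ then holds on all of $[-1,1]^N$.

\begin{definition}[cf.~\cite{BV23}]
The \emph{sorted lists} $v^0,\ldots,v^N$ are given by $v^t_y=-1$ for $y<t$ and
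$v^t_y=1$ for $y\ge t$. \emph{Ordered search} is the partial function
\[
  \OS_N(v^x)=(-1)^{x_1+\cdots+x_n},\qquad 0\le x<N .
\]
\end{definition}

In words, the task is to find the parity of the position of the jump. This is
no harder than finding the position itself.

\begin{definition}
Let $F$ be a $\{-1,1\}$-valued function on a subset of a Boolean cube. A real
polynomial $q$ has \emph{advantage} $\beta>0$ for $F$ if it is bounded and
$F(f)q(f)\ge\beta$ for all $f$ in the domain of $F$. The \emph{approximate
degree} $\adeg(F)$ is the least degree of a polynomial with advantage $1/3$ for
$F$.\footnote{For $\{0,1\}$-valued functions this corresponds to error $1/3$
and range $[0,1]$. Some authors allow the range $[-1/3,4/3]$, which after
rescaling gives advantage $1/5$. Corollary~\ref{cor:main} covers both
conventions.}
\end{definition}

The difficulty of the problem lies in the requirement that $q$ be bounded on
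unsorted lists. Indeed, any values $F_0,\ldots,F_N\in\{-1,1\}$ are taken at
$v^0,\ldots,v^N$ by the polynomial
\begin{equation}
  \frac{F_0+F_N}{2}+\sum_{y=0}^{N-1}\frac{F_y-F_{y+1}}{2}\,f_y ,
  \label{eq:linear}
\end{equation}
which has degree at most one. Dividing by $N+1$ makes it bounded and leaves an
advantage of $1/(N+1)$.

\begin{definition}
The \emph{variation} of a polynomial $q$ is
\[
  V(q)=\sum_{x=0}^{N-1}\bigl|q(v^x)-q(v^{x+1})\bigr| .
\]
We write $V(n,d)$ for the largest variation of a bounded real polynomial of
degree at most $d$.
\end{definition}

The lists $v^x$ and $v^{x+1}$ differ only in entry $x$. Their midpoint is the
list $s^x$ with $s^x_y=\sgn(y-x)$, where $\sgn(0)=0$. Since $q$ is affine in
each entry,
\begin{equation}
  V(q)=2\sum_{x=0}^{N-1}\bigl|\partial_xq(s^x)\bigr| ,
  \label{eq:derivative}
\end{equation}
where $\partial_x$ denotes the derivative with respect to $f_x$. Each term
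in~\eqref{eq:derivative} is evaluated at a different point, whereas
boundedness gives information about sums of derivatives at a common point. We
show next how to pass from one kind of sum to the other.

\section{Bounding the Variation}
\label{sec:upper}

We shall evaluate polynomials at complex lists. Let $\D$ denote the closed unit
disc and let $R=1+\sqrt2$. The following bound is known
(see Klimek~\cite{Kli95}), and we include its short proof.

\begin{lemma}
\label{lem:complex}
If $q$ is a bounded polynomial of degree at most $d$, possibly with complex
coefficients, then $|q|\le R^d$ on $\D^N$.
\end{lemma}

\begin{proof}
Given $g\in\D^N$, write $g_y=\sqrt2\,a_y+ib_y$ with $a_y,b_y$ real, so that
$a_y^2+b_y^2\le1$. For complex $w\ne0$ define the list
\[
  u_y(w)=a_y\,\frac{w^{-1}+w}{2}+ib_y\,\frac{w^{-1}-w}{2}.
\]
Then $G(w)=w^dq(u(w))$ is a polynomial in $w$. We have
$u_y(e^{i\theta})=a_y\cos\theta+b_y\sin\theta\in[-1,1]$, so $|G|\le1$ on the
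unit circle and hence on $\D$. Since $1/R=\sqrt2-1$, we have $u(1/R)=g$.
Therefore $R^{-d}|q(g)|=|G(1/R)|\le1$.
\end{proof}

For a vector $\alpha=(\alpha_1,\ldots,\alpha_n)$ of nonnegative integers, let
$|\alpha|=\sum_\ell\alpha_\ell$ and $\supp\alpha=\{\ell:\alpha_\ell>0\}$.
Define
\[
  D(n,k)=\sum_{|\alpha|\le k}2^{|\supp\alpha|},
\]
which is the number of points of $\mathbb{Z}^n$ with $\ell_1$ norm at most $k$.
There are $\binom{n+k}{k}$ terms in the sum, so
\begin{equation}
  D(n,k)\le2^k\binom{n+k}{k}\le\Bigl(\frac{4en}{k}\Bigr)^k
  \qquad\text{for }1\le k\le n .
  \label{eq:count1}
\end{equation}
Weighting each term by $13^{k-|\alpha|}\ge1$ and then summing over all $\alpha$
gives a second bound,
\begin{equation}
  D(n,k)\le13^k\Bigl(1+2\sum_{j\ge1}13^{-j}\Bigr)^n
        =13^k\Bigl(\frac76\Bigr)^n
  \qquad\text{for }k\ge0 .
  \label{eq:count2}
\end{equation}
The next lemma is the main step.

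\begin{lemma}
\label{lem:main}
Let $Q_0,\ldots,Q_{N-1}$ be polynomials of degree at most $k$, and suppose that
\begin{equation}
  \sum_{x\,:\,g_x=0}|Q_x(g)|\le B\qquad\text{for all }g\in\D^N .
  \label{eq:hypothesis}
\end{equation}
Then
\[
  \sum_{x=0}^{N-1}|Q_x(s^x)|\le B\cdot D(n,k).
\]
\end{lemma}

\begin{proof}
For $y\ne x$, let $\ell(x,y)$ be the first bit position at which $x$ and $y$
differ. Note that $\sgn(y-x)=2y_{\ell(x,y)}-1$. For $\zeta\in\mathbb{C}^n$,
define the list $s^x(\zeta)$ by
\[
  s^x(\zeta)_x=0,\qquad
  s^x(\zeta)_y=\zeta_{\ell(x,y)}\sgn(y-x)\quad\text{for }y\ne x .
\]
Its entries are linear in $\zeta$, so we can expand
\begin{equation}
  Q_x(s^x(\zeta))=\sum_{|\alpha|\le k}c_{x,\alpha}\,\zeta^\alpha .
  \label{eq:expansion}
\end{equation}
Taking $\zeta=(1,\ldots,1)$ gives $Q_x(s^x)=\sum_\alpha c_{x,\alpha}$. It
therefore suffices to show that, for each $\alpha$,
\begin{equation}
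  \sum_{x=0}^{N-1}|c_{x,\alpha}|\le2^{|\supp\alpha|}B .
  \label{eq:coefficient}
\end{equation}

Fix $\alpha$ and let $S=\supp\alpha$. We construct a random list $g\in\D^N$.
For each $\ell\in S$ and each string $w\in\{0,1\}^{\ell-1}$, draw a uniform bit
$e_w$ and a uniform point $z_w$ of the unit circle, all independently. Say that
an index $y$ \emph{stops at $\ell$} if $\ell$ is the smallest element of $S$
for which $y_\ell=e_{y_{<\ell}}$. If there is no such element, say that $y$
\emph{survives}. Set
\[
  g_y=\begin{cases}
    (2y_\ell-1)\,z_{y_{<\ell}} & \text{if $y$ stops at $\ell$},\\
    0 & \text{if $y$ survives}.
  \end{cases}
\]
Survival depends only on the bits $(e_w)$, and each index survives with
probability $2^{-|S|}$.

Now fix $x$ and condition on values of $(e_w)$ for which $x$ survives. Thus
$e_{x_{<\ell}}=1-x_\ell$ for every $\ell\in S$. Call a phase $z_w$
\emph{external} if $w$ is not a prefix of $x$, and collect the remaining phases
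in the vector
\[
  \zeta^{(x)}_\ell=\begin{cases}
     z_{x_{<\ell}} & \text{if }\ell\in S,\\
     0 & \text{otherwise}.
  \end{cases}
\]
Consider $y\ne x$ and put $\ell=\ell(x,y)$. Since $y$ agrees with $x$ before
position $\ell$, it does not stop before $\ell$. There are two cases.
\begin{itemize}
\item If $\ell\in S$, then $y_\ell=1-x_\ell=e_{y_{<\ell}}$. So $y$ stops at
$\ell$, and $g_y=\zeta^{(x)}_\ell\sgn(y-x)$.
\item If $\ell\notin S$, then $y$ either survives or stops at some
$\ell'>\ell$. In the latter event $y_{<\ell'}$ includes position $\ell$, so it
is not a prefix of $x$. Thus $g_y$ is zero or is plus or minus an external
phase.
\end{itemize}
Also $g_x=0$. It follows that replacing every external phase by zero turns $g$
into $s^x(\zeta^{(x)})$.

Given the bits, $Q_x(g)$ is a polynomial in the phases that does not involve
their conjugates. Since $E[z_w^m]=0$ for all $m\ge1$, averaging it over the
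external phases has the same effect as setting them to zero. Hence, whenever
$x$ survives,
\[
  E\bigl[Q_x(g)\bigm|(e_w),\zeta^{(x)}\bigr]=Q_x\bigl(s^x(\zeta^{(x)})\bigr).
\]
Let $\chi_x=\prod_{\ell\in S}\bigl(\zeta^{(x)}_\ell\bigr)^{-\alpha_\ell}$, which
has modulus one. Distinct monomials in the phases
$\zeta^{(x)}_\ell$, $\ell\in S$, are orthonormal, so~\eqref{eq:expansion} gives
\[
  E\bigl[\1(x\text{ survives})\,\chi_x\,Q_x(g)\bigr]=2^{-|S|}\,c_{x,\alpha}.
\]

The same random list $g$ serves for every $x$, and $x$ survives exactly when
$g_x=0$. Taking absolute values, summing over $x$ and
using~\eqref{eq:hypothesis}, we obtain
\[
  2^{-|S|}\sum_{x=0}^{N-1}|c_{x,\alpha}|
  \le E\Biggl[\,\sum_{x\,:\,g_x=0}|Q_x(g)|\Biggr]\le B ,
\]
which is~\eqref{eq:coefficient}.
\end{proof}

\begin{theorem}
\label{thm:upper}
For all $k\ge0$, we have $V(n,k+1)\le2R^{k+1}D(n,k)$. In particular,
\begin{align}
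  V(n,k+1)&\le5\Bigl(\frac{27n}{k}\Bigr)^k &&\text{for }1\le k\le n,
  \label{eq:upper1}\\
  V(n,k+1)&\le5\cdot32^k\Bigl(\frac76\Bigr)^n &&\text{for }k\ge0 .
  \label{eq:upper2}
\end{align}
\end{theorem}

\begin{proof}
Let $q$ be bounded and of degree at most $k+1$, and put $Q_x=\partial_xq$.
Given $g\in\D^N$, define a list $\lambda$ as follows. If $g_x\ne0$, let
$\lambda_x=0$. If $g_x=0$, choose $\lambda_x$ of modulus one with
$\lambda_xQ_x(g)=|Q_x(g)|$. The lists $g$ and $\lambda$ have disjoint supports,
so $g+w\lambda\in\D^N$ for all $w\in\D$. By Lemma~\ref{lem:complex} and
Cauchy's estimate,
\[
  \sum_{x\,:\,g_x=0}|Q_x(g)|
  =\frac{d}{dw}\,q(g+w\lambda)\Big|_{w=0}\le R^{k+1}.
\]
Lemma~\ref{lem:main} and~\eqref{eq:derivative} now give
$V(q)\le2R^{k+1}D(n,k)$. The two displayed bounds follow from~\eqref{eq:count1}
and~\eqref{eq:count2}, since $2R<5$, $4eR<27$ and $13R<32$.
\end{proof}

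The same lemma applies when the goal is to output the position of the jump. In
that setting a family of polynomials $P_x$ plays the role of the output
probabilities.

\begin{theorem}
\label{thm:reconstruct}
Let $1\le d\le n$, and let $P_0,\ldots,P_{N-1}$ be polynomials of degree at
most $d$ such that $P_x\ge0$ and $\sum_xP_x\le1$ on $\{-1,1\}^N$. Then
\[
  \frac1N\sum_{x=0}^{N-1}P_x(v^x)\le\frac2N\Bigl(\frac{27n}{d}\Bigr)^d .
\]
\end{theorem}

\begin{proof}
For any numbers $\lambda_x$ of modulus one, the polynomial
$\sum_x\lambda_xP_x$ is bounded. Lemma~\ref{lem:complex} therefore implies that
$\sum_x|P_x(g)|\le R^d$ for all $g\in\D^N$. Since $P_x$ is affine in $f_x$ and
$P_x(v^{x+1})\ge0$, we also have $P_x(v^x)\le2P_x(s^x)$.
Lemma~\ref{lem:main} gives $\sum_xP_x(v^x)\le2R^dD(n,d)$, and the result
follows from~\eqref{eq:count1}.
\end{proof}

We shall see next that only the numerical constants in~\eqref{eq:upper1} can be
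improved, and that the same holds for Theorem~\ref{thm:reconstruct} at even
degrees.

\section{Hilbert-Transform-Based Polynomials}
\label{sec:lower}

The construction searches the list one digit at a time in a large base, as do
the recursive algorithms of Farhi \emph{et al.}~\cite{FGGS99}. Each digit is
handled by a discrete Hilbert transform, a close relative of the matrix used
in~\cite{HNS02}. We use Hilbert's inequality~\cite[Ch.~VIII]{HLP52} in the form
\begin{equation}
  \sum_{a=0}^{b-1}\Biggl(\sum_{c\ne a}\frac{u_c}{c-a}\Biggr)^2
  \le\pi^2\sum_{c=0}^{b-1}u_c^2
  \qquad\text{for all }u\in\mathbb{R}^b .
  \label{eq:hilbert}
\end{equation}

\begin{theorem}
\label{thm:lower}
For $1\le k\le n$,
\[
  2\Bigl(\frac{n}{10k}\Bigr)^k\le V(n,k+1)\le5\Bigl(\frac{27n}{k}\Bigr)^k .
\]
Moreover, there are polynomials $P_x$ of degree at most $d=2k$, with $P_x\ge0$
and $\sum_xP_x\le1$ on $\{-1,1\}^N$, such that
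\[
  \frac1N\sum_{x=0}^{N-1}P_x(v^x)\ge\frac1N\Bigl(\frac{n}{5d}\Bigr)^d .
\]
\end{theorem}

\begin{proof}
The upper bound is~\eqref{eq:upper1}. For the lower bounds, let
$b=\lfloor N^{1/k}\rfloor\ge2$. Since $\lfloor t\rfloor\ge\sqrt t$ for $t\ge2$,
\begin{equation}
  \frac{\ln b}{\pi}\ge\frac{n\ln2}{2\pi k}\ge\frac{n}{10k}.
  \label{eq:base}
\end{equation}
For $0\le a<b$ and $u\in[-1,1]^b$, define
\[
  h_a(u)=\frac{1}{\pi b}\sum_{c\ne a}\frac{u_c}{c-a}.
\]
By~\eqref{eq:hilbert}, $\sum_ah_a(u)^2\le1/b$, and hence $\sum_a|h_a(u)|\le1$.
If $u_c=\sgn(c-a)$ for all $c\ne a$, then
\begin{equation}
  h_a(u)=\frac{1}{\pi b}\sum_{c\ne a}\frac{1}{|c-a|}
  \ge\frac{1}{\pi b}\sum_{j=1}^{b-1}\frac1j\ge\frac{\ln b}{\pi b}.
  \label{eq:peak}
\end{equation}

We use only the indices below $b^k\le N$, written in base $b$. For a string $w$
of fewer than $k$ digits, let $f^w\in[-1,1]^b$ be the vector whose entry $c$ is
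the entry of $f$ at the index with digits $w\,c\,0\cdots0$. For $x$ with digits
$a_1\cdots a_k$, put
\[
  Q_x(f)=\prod_{j=1}^kh_{a_j}\bigl(f^{a_1\cdots a_{j-1}}\bigr).
\]
Summing over $a_k$, then over $a_{k-1}$, and so on, shows that on $[-1,1]^N$,
\begin{equation}
  \sum_{x<b^k}|Q_x|\le1\qquad\text{and}\qquad\sum_{x<b^k}Q_x^2\le b^{-k}.
  \label{eq:sums}
\end{equation}
The $j$th factor of $Q_x$ involves only indices that first differ from $x$ in
digit $j$. Hence $Q_x$ is multilinear and does not depend on $f_x$. For the
same reason, \eqref{eq:peak} applies to every factor when $f=s^x$, so
\begin{equation}
  Q_x(v^x)=Q_x(s^x)\ge\Bigl(\frac{\ln b}{\pi b}\Bigr)^k .
  \label{eq:diagonal}
\end{equation}

For signs $\sigma_x\in\{-1,1\}$, let $q_\sigma=\sum_{x<b^k}\sigma_xf_xQ_x$. This
polynomial has degree at most $k+1$ and is bounded by~\eqref{eq:sums}. If the
signs are independent and uniform, then
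$E[\sigma_x\,\partial_xq_\sigma(s^x)]=Q_x(s^x)$. By~\eqref{eq:derivative}
and~\eqref{eq:diagonal},
\[
  E[V(q_\sigma)]\ge2\sum_{x<b^k}Q_x(s^x)\ge2\Bigl(\frac{\ln b}{\pi}\Bigr)^k .
\]
Some choice of signs attains the mean, and~\eqref{eq:base} gives the first
claim.

For the second, let $P_x$ be the multilinear polynomial that agrees with
$b^kQ_x^2$ on $\{-1,1\}^N$ if $x<b^k$, and let $P_x=0$ otherwise. Then
$\sum_xP_x\le1$ by~\eqref{eq:sums}, and $\sum_xP_x(v^x)\ge(\ln b/\pi)^{2k}$
by~\eqref{eq:diagonal}. Applying~\eqref{eq:base} again completes the proof.
\end{proof}

\section{Degree, Queries and Communication}
\label{sec:consequences}

We can now determine the approximate degree of ordered search.

\begin{corollary}
\label{cor:main}
A polynomial with advantage $1/5$ for $\OS_N$ has degree at least
$0.155\log N$, and
\[
  0.155\log N\le\adeg(\OS_N)\le\log N .
\]
For every fixed $c<1$, a polynomial with advantage $N^{-c}$ for $\OS_N$ has
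degree $\Omega(\log N)$.
\end{corollary}

\begin{proof}
Binary search is a decision tree of depth $n$. Its output is a polynomial of
degree at most $n$ that is $\{-1,1\}$-valued on the cube, which gives the upper
bound.

Suppose that $q$ has degree $d$ and advantage $\beta$. For each even $x$, the
indices $x$ and $x+1$ differ only in their last bit, so
$|q(v^x)-q(v^{x+1})|\ge2\beta$. Thus $d\ge1$ and
\begin{equation}
  \beta N\le V(q)\le V(n,d).
  \label{eq:advantage}
\end{equation}
Combining this with~\eqref{eq:upper2} gives
\[
  32^d\ge\frac{32\beta}{5}\Bigl(\frac{12}{7}\Bigr)^n .
\]
If $\beta\ge1/5$, it follows that $d\ge\frac n5\log\frac{12}{7}>0.155\,n$.

Finally, given $c<1$, choose $\kappa\in(0,1)$ with $\kappa\log(27/\kappa)<1-c$.
The function $k\mapsto(27n/k)^k$ is increasing for $0<k\le n$. If
$d\le\kappa n$, then $V(n,d)\le V(n,d+1)$ and~\eqref{eq:upper1} give
$V(n,d)\le5N^{\kappa\log(27/\kappa)}$. For $\beta=N^{-c}$ and large $N$, this
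contradicts~\eqref{eq:advantage}.
\end{proof}

Note that the condition $c<1$ is essentially necessary, since the
polynomial~\eqref{eq:linear} achieves advantage $1/(N+1)$ with degree one. Thus
the best advantage at any degree $1\le d=o(\log N)$ is $N^{-1+o(1)}$.
By~\cite{BBCMW01}, the corollary also implies that a quantum algorithm that
computes $\OS_N$ with success probability $1/2+N^{-c}$ makes $\Omega(\log N)$
queries. The bound in~\cite{BV23} for success probability $1/2+\gamma$ is
$\Omega(\log N/(\log\log N)^2-\log(1/\gamma))$, which gives nothing when
$\gamma$ is a fixed negative power of $N$.

We have not determined the leading constant. The algorithm of~\cite{CC26} gives
$\adeg(\OS_N)\le0.442\log N$ for large $N$, so the constant $0.155$ is within a
factor of three of the truth.

The proof used nothing about $\OS_N$ except that it changes sign many times
along a monotone path. It therefore yields a bound for arbitrary functions. The
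\emph{alternation number} of a total or partial Boolean function $F$ is the
largest $A$ for which its domain contains points $u^0\le u^1\le\cdots\le u^A$,
in the coordinatewise order, with $F(u^j)\ne F(u^{j+1})$ for all $j<A$.

\begin{corollary}
\label{cor:alternation}
If $F$ has alternation number $A\ge2$, then $\adeg(F)\ge0.155\log A$.
\end{corollary}

\begin{proof}
Let $n=\lfloor\log A\rfloor$ and $N=2^n$, and let $p$ have degree $d$ and
advantage $1/3$ for $F$. Each coordinate changes at most once along
$u^0,\ldots,u^N$. For $0\le j<N$, substitute $f_{N-1-j}$ for every variable of
$p$ that changes between $u^j$ and $u^{j+1}$. Fix the other variables at their
values in $u^0$. After reduction to multilinear form, we obtain a bounded
polynomial $q$ of degree at most $d$ with $q(v^{N-j})=p(u^j)$ for
$0\le j\le N$. Hence $V(q)\ge2N/3$, and~\eqref{eq:upper2} gives
\[
  32^d\ge\frac{64}{15}\Bigl(\frac{12}{7}\Bigr)^n
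      \ge\Bigl(\frac{12}{7}\Bigr)^{n+1}.
\]
Therefore $d\ge0.155(n+1)\ge0.155\log A$.
\end{proof}

The order $\log A$ is best possible even for total functions, as shown by the
decision tree that runs binary search and outputs the last bit of its answer.
For total functions, the weaker bound $\Omega(\log A/\log\log A)$ follows from
a theorem of Ambainis and de Wolf~\cite{AdW14}, who proved that a total
function depending on $m$ variables has approximate degree
$\Omega(\log m/\log\log m)$. They also showed that their bound is tight in
terms of $m$.

Our last result concerns a sorted list that is shared between two parties.
Alice holds signs $a_{y,1},a_{y,2}$ for each index $y$. Bob holds a selector
$i_y\in\{1,2\}$ and a sign $w_y$ for each $y$. They are promised that the list
$f_y=a_{y,i_y}w_y$ is in the domain of $\OS_N$, and they must compute
$\OS_N(f)$ with error probability at most $1/3$. Bun and
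Voronova~\cite{BV23} obtained a lower bound of
$\Omega(\log N/(\log\log N)^2)$ qubits for lists shared through a gadget of
constant size such as this one.

\begin{corollary}
\label{cor:communication}
The quantum communication complexity of this problem is $\Theta(\log N)$, with
or without prior entanglement.
\end{corollary}

\begin{proof}
Both parties can learn an entry of $f$ by exchanging three bits, so binary
search gives the upper bound. The lower bound is an instance of Sherstov's
pattern matrix method~\cite{She11}. We give the details because $\OS_N$ is a
partial function.

By a result of Linial and Shraibman~\cite{LS09}, there is an absolute integer
constant $K$ with the following property. For any protocol that exchanges $c$
qubits, with arbitrary prior entanglement, the probability of outputting $1$
can be written as $\langle\phi(a),\psi_i(w)\rangle$ for real vectors $\phi(a)$
and $\psi_i(w)$ of norm at most $2^{Kc}$. This holds for all inputs, whether or
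not they satisfy the promise.

Let $a$, $i$ and $w$ be uniform and independent, and let $p(f)$ be the
probability that the protocol outputs $1$ given the list $f$. Then $0\le p\le1$
on $\{-1,1\}^N$, and $2p-1$ has advantage $1/3$ for $\OS_N$. For a set $S$ of
indices, write $S_i=\{(y,i_y):y\in S\}$. Since $f$ is uniform, the coefficient
of $\prod_{y\in S}f_y$ in $p$ is
\[
  \widehat p(S)
  =E\Biggl[\langle\phi(a),\psi_i(w)\rangle\prod_{y\in S}a_{y,i_y}w_y\Biggr]
  =E_i\bigl\langle\widehat\phi(S_i),\widehat\psi_i(S)\bigr\rangle ,
\]
where hats denote Fourier coefficients. The set $S_i$ determines $S$ and takes
each of its possible values with probability $2^{-|S|}$. By the
Cauchy--Schwarz inequality and Parseval's identity,
\[
  \sum_{|S|>d}|\widehat p(S)|
  \le\Biggl(\sum_{|S|>d}E_i\|\widehat\phi(S_i)\|^2\Biggr)^{1/2}
     \Biggl(\sum_SE_i\|\widehat\psi_i(S)\|^2\Biggr)^{1/2}
  \le2^{-d/2}\cdot2^{2Kc}.
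\]
Take $d=4Kc+10$, and let $p'$ be the part of $p$ of degree at most $d$. Then
$|p-p'|\le1/32$ on the cube. It follows that $\frac{16}{17}(2p'-1)$ is bounded
and has advantage $\frac{16}{17}\bigl(\frac13-\frac1{16}\bigr)>\frac15$.
Corollary~\ref{cor:main} gives $4Kc+10\ge0.155\log N$.
\end{proof}

\end{document}
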